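\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem{defn}{Definition}[section]
\newtheorem{cond}{Condition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\act}{\mathbb{A}}
\newcommand{\op}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Large deviations for vortices with arbitrary initial data]{Large deviation principle for the 2-D stochastic vortex dynamics with arbitrary initial data and signed circulations}
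\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $n$ Brownian point vortices on the torus or on the plane, interacting through the Biot--Savart kernel without cutoff. We prove a large deviation principle for their empirical measure, both on path space and as a measure-valued process. We assume only that the initial empirical measure satisfies a large deviation principle and that the mean square of the circulations is exponentially tight. No energy, entropy or moment condition is placed on the positions. The limiting vorticity may contain Dirac masses, and the circulations may have both signs. The rate function is a relative entropy. For identical vortices the sample-path rate function is the Dawson--G\"artner action on all continuous paths. This removes from a theorem of Chen and Ge both the finite energy hypothesis and the energy constraint in the rate function. The key steps are a version of Nash's moment bound that is uniform in $n$, and the fact that every law of finite action is asymptotically Gaussian at time zero.
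\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper studies large deviations for the stochastic vortex approximation of the 2-D Navier--Stokes equation when the initial vorticity has no regularity.

Let $\D$ be the torus $\mathbb T^2=\R^2/\mathbb Z^2$ or the plane $\R^2$. Functions on the torus are regarded as periodic functions on $\R^2$, and $r(x)$ is the distance from $x$ to $0$ in $\D$. Put $x^\perp=(-x_2,x_1)$ and $K_0(x)=x^\perp/(2\pi|x|^2)$. The Biot--Savart kernel is $K=K_0$ on the plane. On the torus it is $K=-\nabla^\perp N$, where $-\Delta N=\delta_0-1$. Given $\nu>0$, the vortex dynamics is
\begin{equation}\label{sde}
dX_i(t)=\frac1n\sum_{j\ne i}a_jK(X_i(t)-X_j(t))\,dt+\sqrt{2\nu}\,dB_i(t),\qquad i=1,\dots,n.
\end{equation}
The circulations $a_i\in\R$ and the positions $X_i(0)$ may be random and may depend on $n$. They are independent of the independent planar Brownian motions $B_i$. The expected limit of $\frac1n\sum_ia_i\delta_{X_i(t)}$ is a solution of the vorticity equation
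\begin{equation}\label{ns}
\partial_t\omega+\dv(\omega\,K*\omega)=\nu\Delta\omega .
\end{equation}
On the plane, \eqref{ns} is well posed for every finite measure $\omega_0$. Existence is due to Cottet and to Giga, Miyakawa and Osada \cite{GMO}, and uniqueness to Gallagher and Gallay \cite{GG}. Our aim is a large deviation principle (LDP) in the same generality.

\subsection{Mean-field limits and large deviations for singular kernels}
Osada \cite{Os1,Os3} proved that \eqref{sde} is well posed on the plane, and obtained propagation of chaos for large viscosity. M\'el\'eard \cite{Me} treated measures as initial data, with a cutoff in the kernel. Fournier, Hauray and Mischler \cite{FHM} removed the cutoff for every $\nu>0$, for bounded circulations and initial laws of finite entropy. Rates of convergence for regular limits were found by Jabin and Wang \cite{JW} and, for general circulations on the plane, by Feng and Wang \cite{FW}.

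For regular interactions, the sample-path LDP goes back to Dawson and G\"artner \cite{DG}. Budhiraja, Dupuis and Fischer \cite{BDF} gave a proof by weak convergence, and Fischer \cite{Fi} studied the relative entropy form of the rate function. Hoeksema, Holding, Maurelli and Tse \cite{HHMT} reached subcritical singular kernels, a class that does not contain $K$. Hess-Childs \cite{HC} considered sub-Coulomb Riesz flows in dimension at least three, with well-prepared data and a bounded initial density. Ji, Sun and Wu \cite{JSW} proved an LDP with a restricted lower bound for a Dean--Kawasaki equation with Biot--Savart interaction and data of finite entropy.

The closest work, and to our knowledge the best result for \eqref{sde}, is that of Chen and Ge \cite{CG}. They take $\D=\mathbb T^2$ and $a_i\equiv1$, and assume
\begin{equation}\label{cg}
\lim_{R\to\infty}\limsup_{n\to\infty}\frac1n\log P\Big(\frac1{2n^2}\sum_{i\ne j}N(X_i(0)-X_j(0))>R\Big)=-\infty .
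\end{equation}
Their rate function is the Dawson--G\"artner action on paths with bounded energy and with density in $L^2([0,T]\times\mathbb T^2)$, and is set to $+\infty$ on all other paths. Hypothesis \eqref{cg} excludes every limiting vorticity of infinite energy, in particular one with an atom. It also fails if a single pair of vortices starts too close together.

We show that neither \eqref{cg} nor the energy constraint is needed. We also allow signed and unbounded circulations, include the plane, and prove the LDP for the empirical measure of whole trajectories.

\subsection{Notations and definitions}
Fix $T>0$. Spaces of probability measures carry the weak topology, metrized by $d$. We write $H$ for relative entropy and $\|\cdot\|_\TV$ for half the total variation norm.

The kernel $K$ is odd and divergence free, $|K|\le C/r$, and $K-K_0$ is smooth and odd on $\{|x|\le\frac12\}$. Hence
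\begin{equation}\label{perp}
|x\cdot K(x)|\le C|x|^2,\qquad 0<|x|\le\tfrac12 .
\end{equation}
Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For $0<\ell\le\frac14$, let $K^\ell=K-\chi(|x|/\ell)K_0$ on the disc of radius $\ell$ about $0$ in $\D$, and $K^\ell=K$ elsewhere. This kernel is smooth, odd and divergence free. On $\R^2$ it satisfies
\begin{equation}\label{Kl}
|K^\ell|\le\frac{C}{\max(r,\ell)},\qquad |K-K^\ell|\le C\ell^{1/2}r^{-3/2},\qquad |x\cdot K^\ell(x)|\le\frac{C|x|^2}{\ell}.
\end{equation}

Let $\Omega=\R\times C([0,T];\D)$, with coordinates $(a,X)$ and canonical filtration $(\F_t)$, where $a$ is $\F_0$-measurable. We call $z=(a,X_0)$ the \emph{label}. The \emph{displacement} $Y$ is the continuous $\R^2$-valued path with $Y_0=0$ and $X=X_0+Y$. For $\mu\in\Pp(\Omega)$ we denote by $\gamma^\mu$ the law of $z$ and by $\mu^z$ the conditional law given $z$. We put $\|a\|=(\E_\mu a^2)^{1/2}$ and
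\[
u^\mu(t,x)=\E_\mu[aK(x-X_t)],\qquad u^{\mu,\ell}(t,x)=\E_\mu[aK^\ell(x-X_t)] .
\]
We say that $\mu$ has \emph{drift} $\beta$ on $[s,t]$ if $\beta$ is progressively measurable and $Y_\cdot-Y_s-\int_s^\cdot\beta$ is $\sqrt{2\nu}$ times an $(\F_t)$-Brownian motion on that interval.

\begin{defn}
A law $\mu$ is \emph{admissible} if $\|a\|<\infty$ and, for every $s>0$, it has a drift $\beta$ on $[s,T]$ with $\E_\mu\int_s^T|\beta_t|^2dt<\infty$. For a vector field $u$ on $[0,T]\times\D$ put
\[
\A(\mu|u)=\frac1{4\nu}\E_\mu\int_0^T|\beta_t-u(t,X_t)|^2dt,\qquad \A(\mu)=\A(\mu|u^\mu).
\]
Both quantities are $+\infty$ if $\mu$ is not admissible.
\end{defn}
We will see that $u^\mu(t,\cdot)$ is bounded and continuous for a.e.\ $t$ when $\mu$ is admissible. Neither $\beta$ nor $u^\mu$ need be square integrable near $t=0$.

For an arbitrary $\mu$ with $\|a\|<\infty$, let $W^{\mu,\ell}$ be the law with label distribution $\gamma^\mu$ and drift $u^{\mu,\ell}(t,X_t)$ on $[0,T]$.

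\subsection{Statement of the main results}
Throughout, the initial positions are almost surely distinct.
\begin{lem}\label{wp}
The system \eqref{sde} has a unique global strong solution, and almost surely no two vortices meet.
\end{lem}
We consider the empirical measures
\[
\mu_n=\frac1n\sum_{i=1}^n\delta_{(a_i,X_i)},\qquad \rho_n(t)=\frac1n\sum_{i=1}^n\delta_{(a_i,X_i(t))},\qquad\gamma_n=\rho_n(0).
\]
\begin{cond}\label{cond}
The measures $\gamma_n$ satisfy an LDP on $\Pp(\R\times\D)$ with speed $n$ and good rate function $\I_0$, and
\[
\lim_{A\to\infty}\limsup_{n\to\infty}\frac1n\log P\Big(\frac1n\sum_ia_i^2>A\Big)=-\infty .
\]
\end{cond}
The second requirement holds for bounded circulations and for i.i.d.\ Gaussian ones. Since $\{\gamma:\int a^2d\gamma>A\}$ is open, it forces $\I_0(\gamma)=\infty$ when $\int a^2d\gamma=\infty$.

\begin{thm}[Large deviation principle]\label{main}
Under Condition \ref{cond}, $\mu_n$ satisfies an LDP on $\Pp(\Omega)$ with speed $n$ and good rate function
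\[
\I(\mu)=\I_0(\gamma^\mu)+\A(\mu).
\]
Moreover, for every $\mu$ with $\|a\|<\infty$ the laws $W^{\mu,\ell}$ are tight, and each limit point $W^\mu$ as $\ell\to0$ satisfies
\begin{equation}\label{entform}
\A(\mu)=H(\mu\,|\,W^\mu).
\end{equation}
\end{thm}

We next describe the action of a path $\rho\in C([0,T];\Pp(\R\times\D))$. Let $\mathcal R$ be the set of paths with $\sup_t\int a^2d\rho_t<\infty$ and
\begin{equation}\label{classR}
\int_s^T\!\!\int\Big(\int\frac{|a'|}{r(x-x')}\,\rho_t(da',dx')\Big)^2\rho_t(da,dx)\,dt<\infty\qquad\text{for all }s>0 .
\end{equation}
For such a path the velocity $u_t(x)=\int a'K(x-x')\rho_t(da',dx')$ is defined $\rho_t$-a.e.\ for a.e.\ $t$. Put
\begin{equation}\label{DG}
\act(\rho)=\sup_{\phi\in C_c^\infty((0,T)\times\R\times\D)}\int_0^T\big\la-\partial_t\phi-\nu\Delta\phi-u_t\cdot\nabla\phi-\nu|\nabla\phi|^2,\rho_t\big\ra\,dt ,
\end{equation}
where $\nabla$ and $\Delta$ act on $x$. Put $\act=\infty$ outside $\mathcal R$. By the Riesz representation theorem, $\act(\rho)$ is the minimum of $\frac1{4\nu}\int_0^T\!\int|v|^2d\rho_t\,dt$ over the fields $v$ for which
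\begin{equation}\label{fp}
\partial_t\rho+\dv(\rho\,(u+v))=\nu\Delta\rho .
\end{equation}
When $a\equiv1$ we regard $\rho_t$ as a measure on $\D$. Delort's symmetrization \cite{De},
\[
\la\varphi,\op(\rho_t)\ra=\frac12\iint_{x\ne y}(\varphi(x)-\varphi(y))\cdot K(x-y)\,\rho_t(dx)\rho_t(dy),
\]
then gives a meaning to $\rho_tu_t$ for every $\rho_t$. Let $\overline\act(\rho)$ be defined for \emph{every} $\rho\in C([0,T];\Pp(\D))$ by \eqref{DG}, with $\la\nabla\phi,\op(\rho_t)\ra$ in place of $\la u_t\cdot\nabla\phi,\rho_t\ra$.

\begin{thm}[Sample-path large deviation principle]\label{sample}
Assume Condition \ref{cond}.

{\rm(1)} The process $\rho_n$ satisfies an LDP on $C([0,T];\Pp(\R\times\D))$ with good rate function $\I_0(\rho_0)+\act(\rho)$.

{\rm(2)} If $a_i\equiv1$, then $\frac1n\sum_i\delta_{X_i(\cdot)}$ satisfies an LDP on $C([0,T];\Pp(\D))$ with good rate function $\I_0(\rho_0)+\overline\act(\rho)$.
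\end{thm}
On the torus, part (2) is the theorem of \cite{CG} with both \eqref{cg} and the energy constraint deleted. Its only hypothesis is the initial LDP, which is also necessary for the conclusion.

\begin{cor}[Mean-field limit]\label{lln}
Let $\D=\R^2$. Suppose that the initial data are deterministic, that $\gamma_n\to\gamma$, and that $\sup_n\frac1n\sum_ia_i^2<\infty$. Then $\I$ has a unique zero $\mu^*$. The vorticity $\E_{\mu^*}[a\,\delta_{X_t}]$ is the Gallagher--Gallay solution of \eqref{ns} with initial value $\int a\,\gamma(da,\cdot)$. For each neighbourhood $G$ of $\mu^*$ there is $c>0$ such that $P(\mu_n\notin G)\le e^{-cn}$ for all large $n$.
\end{cor}

\begin{rem}
For signed circulations, symmetrization does not define the drift of each species separately, so \eqref{DG} needs some integrability condition. We do not know whether the square in \eqref{classR} can be replaced by a first power. No such condition appears in \eqref{entform}. The two theorems do not use uniqueness for \eqref{ns} with measure data, and we do not prove that uniqueness on the torus.
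\end{rem}

\subsection{Outline of proof}
We follow the weak convergence approach of \cite{BDF}. As in \cite{FHM}, Fisher information controls the singularity of $K$. Since the initial entropy is infinite, that control must be produced by the dynamics. We condition on the initial configuration and adapt Nash's moment bound \cite{Na} to controlled dynamics in $\R^{2n}$. The result is that the Fisher information per particle has a bounded integral over every interval $[t,2t]$, uniformly in $n$ and in the configuration. Nash's method was applied to drifts of vortex type by Osada \cite{Os2}, and sharp smoothing estimates for \eqref{ns} are due to Carlen and Loss \cite{CL}. This estimate gives the upper bound.

The difficulty in the lower bound is at time zero. Near an atom the velocity is of order $t^{-1/2}$. Comparing with the heat flow, as in \cite{CG}, leads to integrals of order $\int_0dt/t$. We show instead that under any law of finite action the displacement, conditioned on the label, is asymptotically Gaussian in relative entropy as $t\to0$. This is a counterpart, for controlled dynamics, of the theorem of Gallay and Wayne \cite{GW} that a Dirac mass evolves into the Oseen vortex. Our proof does not use their theorem.

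Two laws of finite action with the same labels can therefore be joined over $[\tau,2\tau]$ at a cost that vanishes with $\tau$. So we let the particles run freely up to time $\tau$, as is also done in \cite{CG}, and then steer them onto the target.

Section \ref{s2} proves the LDP from three lemmas. Section \ref{s3} contains the prior estimates and proves the first lemma. Section \ref{s4} studies trajectories with finite rate function. Section \ref{s5} proves the other two lemmas. Section \ref{s6} proves \eqref{entform}, Theorem \ref{sample} and Corollary \ref{lln}. Lemma \ref{wp} is proved in the appendix.

\section{Proof of the main theorem}\label{s2}
\subsection{Controlled dynamics}
We use Girsanov's theorem under a finite entropy condition \cite{Fo,Le} in two forms. Write $H_t$ for relative entropy on $\F_t$. If $\beta^0$ is progressive and $\int_s^t|\beta^0|^2$ is bounded on $\Omega$, then any probability on $\F_s$ has a unique extension $R$ to $\F_t$ with drift $\beta^0$ on $[s,t]$. For every $\mu$,
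\begin{equation}\label{gir}
H_t(\mu|R)=H_s(\mu|R)+\frac1{4\nu}\E_\mu\int_s^t|\beta-\beta^0|^2 .
\end{equation}
Here $\beta$ is the drift of $\mu$, and the right side is infinite if $\mu$ has no drift.

Next, let $(\G_t)$ be the filtration generated by the initial data and the $B_i$, and let $P$ be their law. If $H(Q|P)<\infty$, there are progressive controls $v_i$ and independent $Q$-Brownian motions $B_i'$ such that
\begin{gather}
dX_i=\Big(\frac1n\sum_{j\ne i}a_jK(X_i-X_j)+v_i\Big)dt+\sqrt{2\nu}\,dB_i',\label{csde}\\
H(Q|P)=H(Q|_{\G_0}\,|\,P|_{\G_0})+\frac1{4\nu}\E_Q\sum_i\int_0^T|v_i|^2dt .\label{chain}
\end{gather}
Call a sequence $(Q_n)$, possibly indexed by a subsequence, \emph{moderate} if there are constants $A,L$ such that $H(Q_n|P)\le Ln$ and $\frac1n\sum_ia_i^2\le A$ holds $Q_n$-a.s. Put
\[
V_i(t)=\int_0^tv_i,\qquad \hat\mu_n=\frac1n\sum_i\delta_{(a_i,X_i,V_i,B_i')} .
\]
For a law $\hat\mu$ of $(a,X,V,B)$ put $\mathcal C(\hat\mu)=\frac1{4\nu}\E_{\hat\mu}\int_0^T|\dot V|^2$. This functional is lower semicontinuous.

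\begin{lem}[Compactness]\label{compact}
If $(Q_n)$ is moderate, the laws of $\hat\mu_n$ under $Q_n$ are tight. Let $\hat\mu$ be a limit in law along a subsequence, and let $\mu$ be its marginal on $\Omega$. Almost surely, $\mu$ is admissible and $\A(\mu)\le\mathcal C(\hat\mu)<\infty$. Moreover, under $\hat\mu$ the process $B$ is a Brownian motion in the filtration of $(a,X,V,B)$, and
\begin{equation}\label{limsde}
Y_t=\int_0^tu^\mu(s,X_s)\,ds+V_t+\sqrt{2\nu}\,B_t .
\end{equation}
\end{lem}

\subsection{Proof of upper bound}
In the setting of Lemma \ref{compact} we claim that, along the subsequence,
\begin{equation}\label{lsc}
\E\big[\I_0(\gamma^\mu)+\mathcal C(\hat\mu)\big]\le\liminf_n\frac1nH(Q_n|P).
\end{equation}
For bounded continuous $\phi\le\I_0$, the entropy inequality gives
\[
n\E_{Q_n}\phi(\gamma_n)\le H(Q_n|_{\G_0}\,|\,P|_{\G_0})+\log\E_Pe^{n\phi(\gamma_n)} .
\]
By Varadhan's lemma, the last term is at most $o(n)$. Now $\I_0$ is an increasing limit of such functions $\phi$. So \eqref{lsc} follows from \eqref{chain} and the lower semicontinuity of $\mathcal C$.

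\begin{prop}[Upper bound]
For closed $F\subset\Pp(\Omega)$, $\limsup_n\frac1n\log P(\mu_n\in F)\le-\inf_F\I$.
\end{prop}
\begin{proof}
By Condition \ref{cond} it is enough to treat $E_n=\{\mu_n\in F,\ \frac1n\sum a_i^2\le A\}$ for each fixed $A$. Suppose that $-\frac1n\log P(E_n)\to L<\infty$ along a subsequence. Then $Q_n=P(\cdot|E_n)$ is moderate, because $H(Q_n|P)=-\log P(E_n)$. A limit $\mu$ lies in $F$ almost surely. Lemma \ref{compact} and \eqref{lsc} give $\inf_F\I\le L$.
\end{proof}

\subsection{Proof of lower bound}
\begin{defn}
Let $\tau>0$. A law $\mu$ with $\A(\mu)<\infty$ is \emph{$\tau$-nice} if its drift on $[\tau,T]$ is $u^\mu(t,X_t)+v(t,a,X)$, where $v$ is progressive, $v(t,\cdot)$ is continuous on $\Omega$ for each $t$, and $\int_\tau^T\sup_\Omega|v(t,\cdot)|^2dt<\infty$. We call $v$ its control.
\end{defn}

\begin{lem}[Uniqueness]\label{uniq}
Let $\mu$ be $\tau$-nice with control $v$. If $\mu'$ is admissible, agrees with $\mu$ on $\F_\tau$, and has drift $u^{\mu'}(t,X_t)+v(t,a,X)$ on $[\tau,T]$, then $\mu'=\mu$.
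\end{lem}

\begin{lem}[Density of nice laws]\label{dense}
Suppose that $\A(\mu)<\infty$, $\A(\mu^0)=0$ and $\gamma^{\mu^0}=\gamma^\mu$. For every $\eps>0$ and every open $G\ni\mu$ there are $\tau>0$ and a $\tau$-nice $\tilde\mu\in G$ which agrees with $\mu^0$ on $\F_\tau$ and satisfies $\A(\tilde\mu)\le\A(\mu)+\eps$.
\end{lem}

\begin{prop}[Lower bound]
If $G$ is open and $\mu\in G$, then $\liminf_n\frac1n\log P(\mu_n\in G)\ge-\I(\mu)$.
\end{prop}
\begin{proof}
Assume $\I(\mu)<\infty$ and write $\gamma=\gamma^\mu$. We work along a subsequence that attains the lower limit. By Condition \ref{cond} there are $A$ and $\eps_n\downarrow0$ such that the events
\[
E_n=\Big\{d(\gamma_n,\gamma)<\eps_n,\ \frac1n\sum a_i^2\le A\Big\}
\]
satisfy $\liminf\frac1n\log P(E_n)\ge-\I_0(\gamma)$. The sequence $P(\cdot|E_n)$ is moderate and its controls vanish. By Lemma \ref{compact}, along a further subsequence $\mu_n$ converges in law to a random measure that almost surely has label law $\gamma$ and zero action. Choose $\mu^0$ with these two properties in the support of its law. Take $\tau$ and $\tilde\mu$ from Lemma \ref{dense}, and let $v$ be the control of $\tilde\mu$.

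Every neighbourhood of $\mu^0$ contains $\mu_n$ with $P(\cdot|E_n)$-probability bounded below for large $n$. Hence, if $\eps_n'\downarrow0$ slowly enough, the events
\[
E_n'=E_n\cap\{d(\mu_n|_{\F_\tau},\mu^0|_{\F_\tau})<\eps_n'\}\in\G_\tau
\]
also satisfy $\liminf\frac1n\log P(E_n')\ge-\I_0(\gamma)$. Define
\[
\frac{dQ_n}{dP}=\frac{\mathbf 1_{E_n'}}{P(E_n')}\exp\Big(\sum_i\int_\tau^T\frac{v(t,a_i,X_i)}{\sqrt{2\nu}}\cdot dB_i-n\la\Lambda,\mu_n\ra\Big),\qquad\Lambda=\frac1{4\nu}\int_\tau^T|v|^2dt .
\]
The function $\Lambda$ is bounded and continuous on $\Omega$, and
\[
H(Q_n|P)=-\log P(E_n')+n\,\E_{Q_n}\la\Lambda,\mu_n\ra .
\]
So $(Q_n)$ is moderate, and its controls on $[\tau,T]$ are $v(t,a_i,X_i)$.

The relation $V_t-V_\tau=\int_\tau^tv(s,a,X)\,ds$, $t\ge\tau$, defines a closed set of paths, so it passes to every limit of $\hat\mu_n$. By Lemma \ref{compact}, each limit $\mu'$ of $\mu_n$ is admissible and has drift $u^{\mu'}+v$ on $[\tau,T]$. It agrees with $\mu^0$ on $\F_\tau$. Lemma \ref{uniq} shows that $\mu'=\tilde\mu$. Thus $Q_n(\mu_n\in G)\to1$, and
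\[
\limsup\frac1nH(Q_n|P)\le\I_0(\gamma)+\la\Lambda,\tilde\mu\ra\le\I(\mu)+\eps .
\]
We conclude with the entropy inequality
\begin{equation}\label{entineq}
Q(E)\log\frac1{P(E)}\le H(Q|P)+\log2 .\qedhere
\end{equation}
\end{proof}

\begin{prop}
The level sets of $\I$ are compact.
\end{prop}
\begin{proof}
Let $\I(\mu^k)\le L$ for all $k$. By the lower bound and Condition \ref{cond}, there are $A$ and $n_k\uparrow\infty$ such that the event $\{d(\mu_{n_k},\mu^k)<1/k,\ \frac1{n_k}\sum a_i^2\le A\}$ has probability at least $e^{-n_k(L+1/k)}$. Conditioning on these events gives a moderate sequence. By Lemma \ref{compact}, $\mu_{n_k}$ converges in law along a subsequence. Hence $\mu^k$ converges along it to some $\mu$, and \eqref{lsc} gives $\I(\mu)\le L$.
\end{proof}

\section{Prior Fisher information estimates and crucial inequalities}\label{s3}
\subsection{Convolution estimates}
For a probability density $f$ put $S(f)=\int f\log f$, $I(f)=\int|\nabla f|^2/f$ and $J(f)=1+I(f)$. We set $I=\infty$ for laws that do not have a density in $W^{1,1}$.

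\begin{lem}
For probability densities $f,f'$ on $\R^2$ and all $x$,
\begin{align}
\int r(x-y)^{-p}f(y)\,dy&\le CJ(f)^{p/2},\qquad p\in\{1,\tfrac32\},\label{hardy}\\
|K*(f-f')(x)|&\le C\|f-f'\|_1^{1/3}\big(J(f)+J(f')\big)^{1/2}.\label{interp}
\end{align}
\end{lem}
\begin{proof}
On the torus we replace $f$ by its periodization, which does not increase $I$. The Gagliardo--Nirenberg inequality for $\sqrt f$ gives $\|f\|_5\le CJ(f)^{4/5}$. By H\"older's inequality, the integral with $p=\frac32$ is at most $\ell^{-3/2}+C\ell^{1/10}\|f\|_5$ for $0<\ell\le1$. Take $\ell=J(f)^{-1/2}$. The case $p=1$ follows from Jensen's inequality. For \eqref{interp}, use
\begin{equation}\label{split}
r^{-1}\le\ell^{-1}+\ell^{1/2}r^{-3/2},\qquad\ell>0,
\end{equation}
with $\ell=\|f-f'\|_1^{2/3}(J(f)+J(f'))^{-1/2}$.
\end{proof}

For $\mu\in\Pp(\Omega)$, let $f_t^z$ be the law of $Y_t$ under $\mu^z$, and put $J_\mu(t)=\E_\mu J(f_t^z)$. The variational formula for Fisher information reads
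\begin{equation}\label{var}
J_\mu(t)=1+\sup_{\psi}\E_\mu\big[2\dv_y\psi(z,Y_t)-|\psi(z,Y_t)|^2\big].
\end{equation}
The supremum is over smooth compactly supported vector fields $\psi(z,y)$, and a fixed countable family suffices. In particular, $J_\mu(t)$ is lower semicontinuous in $\mu$.

Conditioning on $z$ in \eqref{hardy} and using \eqref{Kl}, we obtain, for every $M>0$,
\begin{align}
\sup_x\E_\mu\big[|a|/r(x-X_t)\big]&\le C\|a\|J_\mu(t)^{1/2},\label{ubd}\\
\|u^\mu(t)-u^{\mu,\ell}(t)\|_\infty&\le CM\ell^{1/2}J_\mu(t)^{3/4}+C\|a\mathbf 1_{|a|>M}\|J_\mu(t)^{1/2}.\label{ucut}
\end{align}
So $u^\mu(t,\cdot)$ is bounded, continuous and divergence free whenever $\|a\|$ and $J_\mu(t)$ are finite. If $\mu$ and $\mu'$ have the same label law, \eqref{interp} and the Cauchy--Schwarz inequality give
\begin{equation}\label{ustab}
\|u^\mu(t)-u^{\mu'}(t)\|_\infty^2\le C\,\E\big[a^2\|f_t^z-f_t'^z\|_1^{2/3}\big]\big(J_\mu(t)+J_{\mu'}(t)\big).
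\end{equation}

\subsection{Entropy production and Nash's bound}
In this subsection $Y=(Y_1,\dots,Y_n)$ is an It\^o process in $\R^{2n}$ on $[s,T]$, with
\[
dY=\beta_t\,dt+\sqrt{2\nu}\,dB,\qquad\E\int_s^T|\beta|^2<\infty .
\]
Let $\G$ be a $\sigma$-field of events known at time $s$. Assume that $Y_s$ is either $\G$-measurable or square integrable. Let $f_t$ be the conditional law of $Y_t$ given $\G$, and put
\[
\sigma(t)=\tfrac1n\E S(f_t),\qquad j(t)=\tfrac1n\E I(f_t).
\]

\begin{lem}\label{ent}
On $(s,T]$, $j$ is locally integrable and $\sigma$ is locally absolutely continuous. Suppose that $\beta_t=b(t,Y_t)+v_t$, where $b$ is a $\G$-measurable field and $b(t,\cdot)$ is bounded and divergence free for a.e.\ $t$. Put $c(t)=\frac1n\E|v_t|^2$. Then, for $0<\theta<1$,
\begin{gather}
\sigma'\le-\nu j+\sqrt{cj},\label{diss}\\
\sigma(t)\le-\log\big(4\pi e\nu(1-\theta)(t-s)\big)+\frac1{4\nu\theta}\int_s^tc .\label{smooth}
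\end{gather}
\end{lem}
\begin{proof}
First, \eqref{diss} implies \eqref{smooth}. Stam's inequality \cite{St} and Jensen's inequality give $j\ge4\pi e\,e^{\sigma}$. Hence $\hat\sigma=\sigma-\frac1{4\nu\theta}\int_s^\cdot c$ satisfies
\[
\hat\sigma'\le-(1-\theta)\nu j\le-4\pi e\nu(1-\theta)e^{\hat\sigma}.
\]
That is, $(e^{-\hat\sigma})'\ge4\pi e\nu(1-\theta)$, and we integrate.

Now let $\G$ be trivial. On an interval where $j$ is integrable, $f_t$ solves the continuity equation with the square integrable velocity $\E[\beta_t|Y_t]-\nu\nabla\log f_t$. The chain rule for the entropy \cite[Sections 10.1.2 and 10.4]{AGS} shows that $S(f_t)$ is absolutely continuous there, with
\begin{equation}\label{debruijn}
\frac d{dt}S(f_t)=-\nu I(f_t)+\E[\beta_t\cdot\nabla\log f_t(Y_t)] .
\end{equation}
This applies to $Y+\sqrt\eps\,\xi$, where $\xi$ is an independent standard Gaussian vector, because the Fisher information of that process is bounded. So \eqref{diss} and \eqref{smooth} hold for it with $b=0$ and $v=\beta$.

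The second moment bounds the entropy from below. Integrating \eqref{diss} therefore bounds $\int_{s'}^Tj$ for each $s'>s$, uniformly in $\eps$. By lower semicontinuity $j$ is locally integrable for $Y$ itself, and \eqref{debruijn} holds on $(s,T]$.

These bounds are affine in $\E\int|\beta|^2$ and in the variance of $Y_s$. So for general $\G$ we may apply them conditionally and take expectations. Finally, $b$ does not contribute to \eqref{debruijn}, since $\int b\cdot\nabla f_t=0$.
\end{proof}

\begin{lem}[Nash's bound]\label{nash}
In Lemma \ref{ent}, suppose that $Y_s$ is $\G$-measurable, that $\int_s^Tc\le L$, and that $\frac1n\sum_i\E|b_i(t,Y_t)|\le A\sqrt{1+j(t)}$. Then
\[
\int_s^t\sqrt{t'-s}\,\big(1+j(t')\big)\,dt'\le C\sqrt{t-s},\qquad s<t\le T,
\]
where $C$ depends only on $\nu,T,A,L$.
\end{lem}
\begin{proof}
By translation we may take $s=0$ and $Y_0=0$. By \eqref{smooth} with $\theta=\frac12$,
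\[
G(t):=-\sigma(t)-\log(2\pi e\nu t)+\frac1{2\nu}\int_0^tc\ \ge0 .
\]
By \eqref{diss}, $G'\ge\frac\nu2j-\frac1t$. Multiply by $\sqrt t$, integrate by parts and use $G\ge0$. This gives
\begin{equation}\label{nash1}
\frac\nu2\int_0^t\sqrt{t'}\,j(t')\,dt'\le\sqrt t\,\big(G(t)+2\big).
\end{equation}
Let $m(t)=\frac1n\sum_i\E|Y_i(t)|$. Since $2\sqrt{j(t)}\le t^{-1/2}+t^{1/2}j(t)$, the equation for $Y$ and \eqref{nash1} give
\[
m(t)\le2\sqrt{\nu t}+\sqrt{Lt}+A\int_0^t\sqrt{1+j}\le C\sqrt t\,\big(1+G(t)\big).
\]
The entropy of $f_t$ relative to the density $\prod_i(2\pi m^2)^{-1}e^{-|y_i|/m}$, $m=m(t)$, is nonnegative. Hence $\sigma(t)\ge-\log(2\pi e\,m(t)^2)$. It follows that $G\le C+2\log(1+G)$. So $G$ is bounded, and \eqref{nash1} is the claim.
\end{proof}

We say that a nonnegative function $J$ on $(0,T]$ is \emph{of Nash type} if $\int_0^t\sqrt s\,J(s)\,ds\le C\sqrt t$ for all $t\le T$. By H\"older's inequality on dyadic intervals, such a function satisfies
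\begin{equation}\label{ntype}
\int_{t/2}^tJ\le C,\qquad\int_0^tsJ(s)\,ds\le Ct,\qquad\int_0^tJ^{1/2}\le C\sqrt t,\qquad\int_0^TJ^{3/4}\le C .
\end{equation}

\subsection{Estimates for admissible laws and for the particle system}
Call $u$ an \emph{$A$-field} if it has the following three properties:
\begin{itemize}
\item $u(t,\cdot)$ is divergence free for a.e.\ $t$;
\item $\int_s^T\|u(t)\|_\infty^2dt<\infty$ for all $s>0$;
\item $|u(t,x)|\le\int r(x-y)^{-1}\lambda_t(dy)$ for some measures $\lambda_t$ of mass at most $A$.
\end{itemize}
Call $u$ \emph{regular} if it is an $A$-field for some $A$ and $\|u(t)\|_\infty^2$ is of Nash type.

\begin{prop}\label{prior}
{\rm(1)} If $\mu$ is admissible, then $J_\mu$ is locally integrable on $(0,T]$ and $u^\mu$ is a $C\|a\|$-field.

{\rm(2)} If $u$ is an $A$-field and $\A(\mu|u)\le L$, then $J_\mu$ is of Nash type, with a constant depending only on $\nu,T,A,L$. In particular, $u^\mu$ is regular when $\A(\mu)<\infty$.

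{\rm(3)} If $u$ is regular and $\A(\mu|u)<\infty$, then the variables $t^{-1}\sup_{s\le t}|Y_s|^2$, $0<t\le T$, are uniformly integrable under $\mu$.
\end{prop}
\begin{proof}
Apply Lemma \ref{ent} on $[s,T]$ with $n=1$ and $\G=\F_s$. By convexity of $I$ we have $J_\mu\le1+j$ on $(s,T]$. Together with \eqref{ubd}, this proves (1).

For (2), take $b(t,y)=u(t,X_0+y)$. By \eqref{hardy}, $\E|u(t,X_t)|\le CA\sqrt{1+j(t)}$. Apply Lemma \ref{nash} and let $s\to0$.

For (3), write the drift as $u+v$. Since $\int_0^t\|u\|_\infty\le C\sqrt t$, the equation for $Y$ holds from time $0$, and
\[
\frac1t\sup_{s\le t}|Y_s|^2\le C\Big(1+\frac1t\sup_{s\le t}|B_s|^2+\int_0^T|v|^2\Big).\qedhere
\]
\end{proof}

\begin{lem}\label{part}
Let $(Q_n)$ be moderate. Let $F_t$ be the conditional law under $Q_n$, given $\G_0$, of the displacements $(Y_1(t),\dots,Y_n(t))$. Then $J_n(t)=1+\frac1n\E_{Q_n}I(F_t)$ is of Nash type uniformly in $n$, and
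\begin{equation}\label{pair}
\sup_n\E_{Q_n}\frac1{n^2}\sum_{i\ne j}|a_j|\int_0^Tr(X_i-X_j)^{-3/2}dt<\infty .
\end{equation}
\end{lem}
\begin{proof}
Let $I_i=\int|\nabla_iF_t|^2/F_t$. Conditioning on all coordinates except the $i$-th, \eqref{hardy} and Jensen's inequality give
\begin{equation}\label{pair1}
\E_{Q_n}\big[r(X_i(t)-X_j(t))^{-p}\,\big|\,\G_0\big]\le C(1+I_i)^{p/2},\qquad j\ne i,\quad p\in\{1,\tfrac32\}.
\end{equation}
Let $X^\ell$ solve \eqref{csde} with $K^\ell$ in place of $K$ and with the same $v_i$ and $B_i'$. Its interaction drift is bounded and divergence free on $\R^{2n}$. The bound \eqref{pair1} holds for $X^\ell$ as well. With $p=1$ it verifies the hypothesis of Lemma \ref{nash}, with a constant independent of $n$ and $\ell$.

By Lemma \ref{wp} and $Q_n\ll P$, we have $X^\ell=X$ on $[0,T]$ with probability tending to one as $\ell\to0$. The analogue of \eqref{var} in $\R^{2n}$ and Fatou's lemma transfer the bound to $J_n$. Now \eqref{pair} follows from \eqref{pair1} with $p=\frac32$ and from \eqref{ntype}.
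\end{proof}

\subsection{Proof of Lemma \ref{compact}}
\emph{Step 1. Tightness.} A sequence that satisfies an LDP with a good rate function on a Polish space is exponentially tight \cite{DZ}. By \eqref{entineq}, $\gamma_n$ is therefore tight under $Q_n$. It remains to control the modulus of continuity of a uniformly chosen particle, since a sequence of random measures is tight when its mean measures are.

The $B_i'$ are Brownian motions, and the $V_i$ are controlled by \eqref{chain}. Let $b_i$ be the interaction drift in \eqref{csde}. By \eqref{split} and \eqref{pair}, for every $\ell>0$,
\begin{equation}\label{modulus}
\frac1n\sum_i\E_{Q_n}\sup_{t\le T-h}\int_t^{t+h}|b_i|\le C\big(h/\ell+\ell^{1/2}\big).
\end{equation}
This proves tightness. Any limit satisfies $\|a\|^2\le A$ and $\E\,\mathcal C(\hat\mu)\le L$.

\emph{Step 2. Fisher information of the limit.} We show that
\begin{equation}\label{level3}
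\E J_\mu(t)\le\liminf_nJ_n(t).
\end{equation}
This is a non-exchangeable form of the lower semicontinuity used in \cite{FHM,HM}. Take $\psi_1,\dots,\psi_m$ as in \eqref{var} and $\lambda>0$. For fixed labels $z_i$, define functions of $y\in\R^{2n}$ by
\[
\Phi_k=\frac1n\sum_i\big(2\dv_y\psi_k-|\psi_k|^2\big)(z_i,y_i),\qquad p_k=\frac{e^{\lambda\Phi_k}}{\sum_le^{\lambda\Phi_l}},\qquad\Psi_i=\sum_kp_k\psi_k(z_i,y_i).
\]
We have $|\nabla_ip_k|\le C/n$, with $C$ depending on $\lambda$ and the $\psi_k$. By convexity of $|\cdot|^2$,
\[
\frac1n\sum_i\big(2\dv_i\Psi_i-|\Psi_i|^2\big)\ge\sum_kp_k\Phi_k-\frac Cn\ge\max_k\Phi_k-\frac{\log m}\lambda-\frac Cn .
\]
The integral of the left side against $F_t$ is at most $\frac1nI(F_t)$. Take expectations, and let $n$, $\lambda$ and $m$ tend to infinity in this order. This gives \eqref{level3}.

By Fatou's lemma, $\E J_\mu$ is of Nash type. So almost surely $J_\mu$ is locally integrable on $(0,T]$ and $J_\mu^{1/2}$ is integrable on $(0,T)$. By \eqref{ubd}, \eqref{ucut} and dominated convergence,
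\begin{equation}\label{L1conv}
\int_0^T\|u^\mu(t)-u^{\mu,\ell}(t)\|_\infty\,dt\to0\qquad(\ell\to0).
\end{equation}

\emph{Step 3. The limit equation.} Let $s<t$ and $\phi\in C_c^\infty(\R^2)$. Let $h$ be a bounded continuous function of the paths up to time $s$. Then
\[
\Big\la h\cdot\Big(\phi(B_t)-\phi(B_s)-\frac12\int_s^t\Delta\phi(B)\Big),\hat\mu_n\Big\ra
\]
is an average of $n$ bounded orthogonal terms, so it tends to zero in $L^2$. Using countably many choices of $s,t,\phi,h$, we see that $B$ is almost surely a Brownian motion under $\hat\mu$. Next put
\[
\Xi^\ell(\hat\mu)=\E_{\hat\mu}\Big[1\wedge\sup_t\Big|Y_t-\int_0^tu^{\mu,\ell}(s,X_s)\,ds-V_t-\sqrt{2\nu}B_t\Big|\Big].
\]
This functional is continuous on $\{\|a\|^2\le A\}$. By \eqref{Kl}, \eqref{pair} and $K^\ell(0)=0$, we have $\E_{Q_n}\Xi^\ell(\hat\mu_n)\le C\ell^{1/2}$. Let $n\to\infty$ and then $\ell\to0$, using \eqref{L1conv}. This proves \eqref{limsde}.

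Projecting on $(\F_t)$, we find that $\mu$ has drift $u^\mu(t,X_t)+\E_{\hat\mu}[\dot V_t|\F_t]$. It is square integrable on each $[s,T]$ by \eqref{ubd}. So $\mu$ is admissible, and $\A(\mu)\le\mathcal C(\hat\mu)$ by Jensen's inequality.\qed

\section{Regularity of trajectories with finite rate function}\label{s4}
\subsection{Behaviour at time zero}
We first show that two particles starting from the same point in the same field forget their controls as $t\to0$.

\begin{lem}\label{mix}
Let $u$ be regular and let $x_0\in\D$. Let $\pi,\pi'\in\Pp(\Omega)$ both be concentrated on $\{X_0=x_0\}$, with $\A(\pi|u)$ and $\A(\pi'|u)$ finite. Then the laws $f_t,f_t'$ of $Y_t$ satisfy $\|f_t-f_t'\|_\TV\to0$ as $t\to0$.
\end{lem}
\begin{proof}
Let $\Pi_t(y,\cdot)$ be the law at time $2t$ of the diffusion with drift $u(s,x_0+\cdot)$ started from $y$ at time $t$. The cost of $\pi$ on $[t,2t]$ tends to zero. By \eqref{gir} and Pinsker's inequality, $\|f_{2t}-f_t\Pi_t\|_\TV\to0$. The same holds for $f'$.

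Let $|y|,|y'|\le M\sqrt t$, and let $Y$ be the diffusion started from $y$. The process $\tilde Y_s=Y_s+(y'-y)(2t-s)/t$ starts from $y'$ and ends at $Y_{2t}$. Its drift differs from $u(s,x_0+\tilde Y_s)$ by at most $2\|u(s)\|_\infty+2M/\sqrt t$. By \eqref{gir} and \eqref{ntype},
\[
H\big(\Pi_t(y,\cdot)\,|\,\Pi_t(y',\cdot)\big)\le C(1+M^2).
\]
The Bretagnolle--Huber inequality $\|p-q\|_\TV\le1-\frac12e^{-H(p|q)}$ then gives $\|\Pi_t(y,\cdot)-\Pi_t(y',\cdot)\|_\TV\le1-c_M$, with $c_M>0$ independent of $t$.

Put $\delta(t)=\|f_t-f_t'\|_\TV$. The measures $(f_t-f_t')_\pm$ have mass $\delta(t)$. By Proposition \ref{prior}(3), each puts mass at most $C/M^2$ outside the disc of radius $M\sqrt t$. Coupling them independently, we obtain
\[
\delta(2t)\le(1-c_M)\delta(t)+c_MC/M^2+o(1).
\]
Hence $\limsup_{t\to0}\delta(t)\le C/M^2$ for every $M$.
\end{proof}

Let $g_t(y)=(4\pi\nu t)^{-1}e^{-|y|^2/4\nu t}$.

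\begin{prop}[Gaussian profile]\label{gauss}
If $\A(\mu)<\infty$, then $\E_\mu H(f_t^z|g_t)\to0$ as $t\to0$.
\end{prop}
\begin{proof}
Write $u=u^\mu$, and let $u+v$ be the drift. We have
\[
\E H(f_t^z|g_t)=\E S(f_t^z)+\log(4\pi\nu t)+\frac{\E|Y_t|^2}{4\nu t}.
\]
Apply \eqref{smooth} with $\G=\sigma(z)$ and let $s\to0$. Since $\theta$ is arbitrary, the first two terms add up to at most $-1+o(1)$. So it is enough to prove that $\E|Y_t|^2=4\nu t+o(t)$. By It\^o's formula,
\[
\E|Y_t|^2=4\nu t+2\int_0^t\E[Y_s\cdot v_s]\,ds+2\int_0^t\E[Y_s\cdot u(s,X_s)]\,ds .
\]
Since $\E|Y_s|^2\le Cs$, the first integral is $o(t)$ by the Cauchy--Schwarz inequality.

For the second integral, fix $\theta>0$ and put $\ell=\theta\sqrt s$. By \eqref{ucut}, \eqref{ntype} and Jensen's inequality,
\[
\frac1t\int_0^t\E\big|Y_s\cdot(u-u^{\mu,\ell})(s,X_s)\big|\,ds\le C\big(M\theta^{1/2}+\|a\mathbf 1_{|a|>M}\|\big).
\]
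The right side is small if we take $M$ large and then $\theta$ small. It remains to show that, for fixed $\theta$,
\begin{equation}\label{far}
\E\big[a'\,Y_s\cdot K^\ell(X_s-X_s')\big]\to0\qquad(s\to0),
\end{equation}
where $(a',X')$ is an independent copy of $(a,X)$, with label $z'$.

The integrand in \eqref{far} is at most $C\theta^{-1}|a'||Y_s|/\sqrt s$, so it is bounded in $L^2$. On $\{X_0\ne X_0'\}$ it tends to zero almost surely. This event therefore contributes $o(1)$.

On $\{X_0=X_0'\}$ the conditional expectation given $(z,z')$ is
\[
a'\iint y\cdot K^\ell(y-y')\,f_s^z(y)f_s^{z'}(y')\,dy\,dy'.
\]
Replace $f_s^{z'}$ by $f_s^z$. The expected error is at most
\[
C\theta^{-1}\Big(\E\big[a'^2\,\|f_s^z-f_s^{z'}\|_1^2\,\mathbf 1_{X_0=X_0'}\big]\Big)^{1/2}.
\]
For a.e.\ $z$ we have $\A(\mu^z|u)<\infty$. So this error tends to zero by Lemma \ref{mix} and dominated convergence. After the replacement, the oddness of $K^\ell$ and \eqref{Kl} show that the double integral is, in absolute value,
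\[
\frac12\Big|\iint(y-y')\cdot K^\ell(y-y')\,f_s^z(y)f_s^z(y')\,dy\,dy'\Big|\le\frac C\ell\,\E\big[|Y_s|^2\,\big|\,z\big].
\]
Its contribution is $O(\sqrt s/\theta)$. This proves \eqref{far}.
\end{proof}

\subsection{Instantaneous regularization for identical vortices}
The next proposition is needed only for Theorem \ref{sample}(2). Its second step adapts the mollified energy estimate of \cite{CG}. The new points are that the action alone excludes atoms at positive times, and that no initial energy is needed.

\begin{prop}\label{reg}
If $\rho\in C([0,T];\Pp(\D))$ and $\overline\act(\rho)<\infty$, then $\rho\in L^2((s,T)\times\D)$ for every $s>0$, and $\rho\in\mathcal R$.
\end{prop}
\begin{proof}
By the Riesz representation theorem there is a field $v$ such that $w(t)=\|v_t\|_{L^2(\rho_t)}$ belongs to $L^2(0,T)$ and
\begin{equation}\label{weak}
\frac d{dt}\la\phi,\rho_t\ra=\la\nu\Delta\phi+v_t\cdot\nabla\phi,\rho_t\ra+\la\nabla\phi,\op(\rho_t)\ra
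\end{equation}
for all smooth $\phi$ (rapidly decreasing if $\D=\R^2$). Let $D_\ell$ be the disc of radius $\ell$ about $0$.

\emph{Step 1. There are no atoms at positive times.} Suppose that $m=\rho_{t_0}(\{0\})>0$ for some $t_0>0$. Take $\phi\in C_c^\infty(D_1)$ with $\phi\ge0$, $\phi=1-|x|^2$ on $D_{1/2}$, and $\phi\le\frac34$ elsewhere. For $0\le s\le1$ put
\[
\phi_\eps=\phi(\cdot/\eps),\qquad F(s)=\la\phi_\eps,\rho_{t_0-\eps^2s}\ra,\qquad\kappa(s)=\rho_{t_0-\eps^2s}(D_{\sqrt\eps}\setminus D_{\eps/2}).
\]
Below, $o(1)$ refers to $\eps\to0$ and is uniform in $s$. By weak continuity, $\rho_{t_0-\eps^2s}(D_{\sqrt\eps})\le m+o(1)$. Hence
\begin{equation}\label{atom}
F(0)=m+o(1),\qquad 0\le\kappa\le4(m-F)+o(1).
\end{equation}

We estimate the three terms of $F'$ given by \eqref{weak}. The diffusion contributes $-\eps^2\nu\la\Delta\phi_\eps,\rho\ra\ge4\nu F-C\kappa$. The control contributes at most $\eta(s)=C\eps\,w(t_0-\eps^2s)$ in absolute value, and
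\[
\int_0^1\eta\le C\Big(\int_{t_0-\eps^2}^{t_0}w^2\Big)^{1/2}=o(1).
\]
In $\eps^2\la\nabla\phi_\eps,\op(\rho)\ra$ we distinguish three kinds of pairs. Pairs with both points in $D_{\eps/2}$ contribute $O(\eps^2)$, by \eqref{perp}. Pairs with a point outside $D_{\sqrt\eps}$ contribute $O(\sqrt\eps)$. The remaining pairs have a point in the annulus and contribute $O(\kappa)$. Thus
\[
|F'|\le C+\eta,\qquad F'\ge4\nu F-C\kappa-\eta-o(1).
\]
The first bound gives $|F(s)-m|\le Cs+o(1)$. The second bound and \eqref{atom} then give $F(s)\ge m+4\nu ms-Cs^2-o(1)$. For small fixed $s>0$ this contradicts $F\le m+o(1)$.

Fix $s>0$. The set $\{\rho_t:s\le t\le T\}$ is compact and its elements have no atoms. Therefore
\[
m(\ell):=\sup_{t\ge s}\sup_x\rho_t(x+D_\ell)\to0\qquad(\ell\to0).
\]

\emph{Step 2. Energy dissipation.} Let $p_h$ be the kernel of $e^{h\Delta}$ on $\D$. For $0<\eps<1$ put $N_\eps=\int_\eps^1p_h\,dh$ and
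\[
\mathcal E(t)=\tfrac12\la N_\eps*\rho_t,\rho_t\ra,\qquad f=p_{\eps/2}*\rho_t,\qquad\mathcal D(t)=\|f\|_2^2=\la p_\eps*\rho_t,\rho_t\ra,\qquad\varphi=\nabla N_\eps*\rho_t .
\]
Since $\mathcal E=\frac12\int_\eps^1\|p_{h/2}*\rho_t\|_2^2\,dh$, equation \eqref{weak} shows that $\mathcal E$ is absolutely continuous, with
\[
\mathcal E'=\nu\la p_1*\rho_t,\rho_t\ra-\nu\mathcal D+\la v_t\cdot\varphi,\rho_t\ra+\la\varphi,\op(\rho_t)\ra .
\]
Write $N_\eps=p_\eps*\tilde N$ with $\tilde N=\int_0^{1-\eps}p_h\,dh$. Then $\|\tilde N\|_2\le C$ and $|\nabla\tilde N|\le C/r$. The first bound gives $0\le\mathcal E\le C\sqrt{\mathcal D}$. The Hardy--Littlewood--Sobolev inequality gives
\begin{equation}\label{hls}
\int(r^{-1}*f)^2f\le\|r^{-1}*f\|_4^2\,\|f\|_2\le C\|f\|_{4/3}^2\,\|f\|_2\le C\|f\|_2^2 .
\end{equation}
Since $\varphi=p_{\eps/2}*(\nabla\tilde N*f)$, Jensen's inequality and \eqref{hls} yield $\la|\varphi|^2,\rho_t\ra\le C\mathcal D$.

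Split $K=-\int_0^\infty\nabla^\perp p_h\,dh$ according to $h>1$, $\eps<h\le1$ and $h\le\eps$. The first piece is bounded, so it contributes at most $C\sqrt{\mathcal D}$ to $\la\varphi,\op(\rho_t)\ra$. The second contributes $-\la\varphi\cdot\varphi^\perp,\rho_t\ra=0$. On the plane,
\[
|x|\int_0^\eps|\nabla p_h(x)|\,dh=2\eps\,p_\eps(x).
\]
By periodization, the third piece is at most $2\eps\,p_\eps/r$ on either domain. So it contributes at most $\eps\|\nabla\varphi\|_\infty\mathcal D$. Covering $\D$ by discs of radius $\sqrt h$, we find, uniformly for $t\ge s$,
\[
\eps\|\nabla\varphi\|_\infty\le C\eps\int_\eps^1h^{-2}m(\sqrt h)\,dh\to0\qquad(\eps\to0).
\]

For small $\eps$ we conclude that $\mathcal E'\le-\frac\nu2\mathcal D+C(1+w^2)$ on $[s,T]$. Using $\mathcal E\le C\sqrt{\mathcal D}$ we get
\[
\big((t-s)^2\mathcal E\big)'\le-\frac\nu4(t-s)^2\mathcal D+C(1+w^2).
\]
So $\int_s^T(t-s)^2\mathcal D\,dt$ is bounded as $\eps\to0$. Since $s>0$ is arbitrary, the first assertion follows. The second follows from \eqref{hls} with $f=\rho_t$.
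\end{proof}

\section{Perturbed dynamics and approximation by nice laws}\label{s5}
\subsection{Proof of Lemma \ref{uniq}}
Put $h(t)=\|u^{\mu'}(t)-u^\mu(t)\|_\infty$. By Proposition \ref{prior}(1), $h\in L^2(\tau,T)$. Both drifts are bounded by deterministic square integrable functions of time. By Girsanov's theorem, the density $Z_t$ of $\mu'$ with respect to $\mu$ on $\F_t$ is the stochastic exponential of
\[
\frac1{\sqrt{2\nu}}\int_\tau^t(u^{\mu'}-u^\mu)(s,X_s)\cdot dB_s .
\]
The conditional moments of $\sup_tZ_t$ given $z$ are bounded in terms of $\int_\tau^Th^2$. The Burkholder--Davis--Gundy inequality therefore gives $\E_\mu[|Z_t-1|^3\,|\,z]\le C(\int_\tau^th^2)^{3/2}$. By the conditional H\"older inequality and \eqref{hardy} with $p=\frac32$,
\[
h(t)=\sup_x\big|\E_\mu[aK(x-X_t)(Z_t-1)]\big|\le C\,\E_\mu\big[|a|J(f_t^z)^{1/2}\big]\Big(\int_\tau^th^2\Big)^{1/2}.
\]
Thus $h(t)^2\le CJ_\mu(t)\int_\tau^th^2$. Since $J_\mu\in L^1(\tau,T)$, Gronwall's lemma gives $h=0$. Hence $Z=1$.\qed

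\subsection{Joining two laws near time zero}
\begin{lem}\label{glue}
Let $\A(\mu)<\infty$. Let $u^0$ be regular, and let $\mu^0$ satisfy $\A(\mu^0|u^0)=0$ and $\gamma^{\mu^0}=\gamma^\mu$. Denote by $f_t^{0,z}$ the law of $Y_t$ under $\mu^{0,z}$, and suppose that $\E\|f_t^{0,z}-f_t^z\|_\TV\to0$ as $t\to0$. Then for small $\tau$ there are admissible laws $\mu^\tau$ with the following properties.
\begin{itemize}
\item[(a)] $\mu^\tau=\mu^0$ on $\F_\tau$, and $H_{2\tau}(\mu^\tau|\mu^0)\to0$ as $\tau\to0$.
\item[(b)] The pair $(z,Y|_{[2\tau,T]})$ has the same law under $\mu^\tau$ as under $\mu$. On $[2\tau,T]$ the drift of $\mu^\tau$ is $u^\mu+v^\tau$, with $\frac1{4\nu}\E_{\mu^\tau}\int_{2\tau}^T|v^\tau|^2\le\A(\mu)$.
\item[(c)] $\mu^\tau\to\mu$ as $\tau\to0$.
\end{itemize}
\end{lem}
\begin{proof}
We first construct $\mu^\tau$ on $\F_{2\tau}$, label by label. Put
\[
p=f_{2\tau}^{0,z},\qquad q=f_{2\tau}^z,\qquad h=1\wedge\frac qp,\qquad\delta=\|p-q\|_\TV=\int(1-h)p=\int(q-p)_+ .
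\]
If $\delta>0$, define a law $\pi$ as follows. Draw the path up to time $\tau$ from $\delta^{-1}(1-h(Y_{2\tau}))\mu^{0,z}$. Draw an independent point from $\bar q=(q-p)_+/\delta$. Join the end of the path to this point by a Brownian bridge of diffusivity $\nu$ on $[\tau,2\tau]$. Set
\[
\mu^{\tau,z}=h(Y_{2\tau})\,\mu^{0,z}+\delta\pi\qquad\text{on }\F_{2\tau}.
\]
This law agrees with $\mu^{0,z}$ on $\F_\tau$, and it gives $Y_{2\tau}$ the density $\min(p,q)+(q-p)_+=q$.

By convexity of the entropy and $h\le1$,
\[
H_{2\tau}(\mu^{\tau,z}|\mu^{0,z})\le(1-\delta)\log\frac1{1-\delta}+\delta H_{2\tau}(\pi|\mu^{0,z}).
\]
Let $W$ agree with $\pi$ on $\F_\tau$ and have zero drift afterwards. We have $H_\tau(\pi|\mu^{0,z})\le\log\frac1\delta$ and $\int_\tau^{2\tau}\|u^0\|_\infty^2\le C$. Using \eqref{gir} twice, we obtain
\[
H_{2\tau}(\pi|\mu^{0,z})\le\log\tfrac1\delta+2H_{2\tau}(\pi|W)+C .
\]
Since $\pi$ and $W$ have the same bridges, and $g_{2\tau}\le(4\pi\nu\tau)^{-1}$,
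\[
H_{2\tau}(\pi|W)=\E_\pi H\big(\bar q\,|\,g_\tau(\cdot-Y_\tau)\big)\le H(\bar q|g_{2\tau})+\frac{\E_\pi|Y_{2\tau}-Y_\tau|^2}{4\nu\tau}.
\]
Moreover,
\[
\delta H(\bar q|g_{2\tau})\le\delta\log\tfrac1\delta+\int q\log_+\frac q{g_{2\tau}}\le\delta\log\tfrac1\delta+H(q|g_{2\tau})+\|q-g_{2\tau}\|_\TV .
\]
Altogether, $H_{2\tau}(\mu^{\tau,z}|\mu^{0,z})$ is at most a constant times
\[
\delta\log\frac e\delta+H(q|g_{2\tau})+\|q-g_{2\tau}\|_\TV+\int\frac{|y|^2}\tau(q-p)_+\,dy+\E_{\mu^{0,z}}\Big[\frac{|Y_\tau|^2}\tau\big(1-h(Y_{2\tau})\big)\Big].
\]
Average over $z$. The first term tends to zero because $\E\delta\to0$. The next two tend to zero by Proposition \ref{gauss} and Pinsker's inequality. The last two are integrals of $|Y_{2\tau}|^2/\tau$ under $\mu$ and of $|Y_\tau|^2/\tau$ under $\mu^0$, against weights in $[0,1]$ of mean $\E\delta$. They tend to zero by Proposition \ref{prior}(3). This proves (a).

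After time $2\tau$, continue with the conditional law under $\mu$ of $Y|_{[2\tau,T]}$ given $(z,Y_{2\tau})$. Let $u^\mu+v$ be the drift of $\mu$. Then (b) holds with $v_t^\tau=\E_\mu[v_t\,|\,z,Y|_{[2\tau,t]}]$. Admissibility follows from (a), (b) and \eqref{gir}.

Finally, by (b) we can couple $\mu^\tau$ and $\mu$ so that the labels agree and the paths agree after time $2\tau$. Under both laws $\sup_{t\le2\tau}|Y_t|\to0$ in probability; for $\mu^\tau$ this follows from (a) and Pinsker's inequality. This proves (c).
\end{proof}

\subsection{Proof of Lemma \ref{dense}}
\emph{Step 1. The initial layer.} By Proposition \ref{gauss}, applied to $\mu$ and to $\mu^0$, Lemma \ref{glue} applies with $u^0=u^{\mu^0}$. The velocity of $\mu^\tau$ is $u^0$ on $[0,\tau]$ and $u^\mu$ on $[2\tau,T]$. On $[\tau,2\tau]$ its drift is $u^0+w$, where $\E_{\mu^\tau}\int_\tau^{2\tau}|w|^2\to0$ by (a) and \eqref{gir}.

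Apply Proposition \ref{prior}(2) to $\mu^\tau$, with the field that equals $u^0$ before time $2\tau$ and $u^\mu$ afterwards. It gives $\int_\tau^{2\tau}(J_{\mu^\tau}+J_{\mu^0})\le C$. Let $\delta_\tau(z)$ be the total variation distance between $\mu^{\tau,z}$ and $\mu^{0,z}$ on $\F_{2\tau}$. It tends to zero in probability, so \eqref{ustab} gives
\[
\int_\tau^{2\tau}\|u^{\mu^\tau}(t)-u^0(t)\|_\infty^2\,dt\le C\,\E\big[a^2\delta_\tau(z)^{2/3}\big]\to0 .
\]
Hence $\limsup_{\tau\to0}\A(\mu^\tau)\le\A(\mu)$. Fix $\tau$ such that $\mu^\tau\in G$ and $\A(\mu^\tau)\le\A(\mu)+\eps/2$. From now on write $\mu$ for $\mu^\tau$, $\beta$ for its drift, and $u$ for its velocity.

\emph{Step 2. Continuous drifts.} If $\beta'$ is progressive and $\int_\tau^T|\beta'|^2$ is bounded on $\Omega$, let $\mu[\beta']$ be the law that agrees with $\mu$ on $\F_\tau$ and has drift $\beta'$ afterwards. Put
\[
\tau_L=\inf\Big\{t\ge\tau:\int_\tau^t|\beta|^2\ge L\Big\},\qquad\beta_t^L=\beta_t\mathbf 1_{t<\tau_L}.
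\]
The laws $\mu[\beta^L]$ and $\mu$ agree up to time $\tau_L$. Therefore $\mu[\beta^L]\to\mu$ in total variation as $L\to\infty$, and
\[
\A(\mu[\beta^L]\,|\,u)\le\A(\mu)+\frac{\mu(\tau_L<T)}{4\nu}\int_\tau^T\|u\|_\infty^2\,dt=\A(\mu)+o(1).
\]

Fix $L$. Choose adapted step processes $\beta^k$, whose values are bounded continuous functions on $\Omega$, with $\beta^k\to\beta^L$ in $L^2(dt\otimes\mu[\beta^L])$. Multiply $\beta_t^k$ by a continuous function of $\int_\tau^t|\beta^k|^2$ with values in $[0,1]$, equal to $1$ on $[0,L+1]$ and to $0$ on $[L+2,\infty)$. This preserves the convergence and the continuity on $\Omega$, and it ensures that $\int_\tau^T|\beta^k|^2\le L+2$.

By \eqref{gir} and Pinsker's inequality, $\mu[\beta^k]\to\mu[\beta^L]$ in total variation. The variables $\int_\tau^T|\beta^k-u|^2$ are uniformly bounded and converge in $\mu[\beta^L]$-probability. Hence $\A(\mu[\beta^k]\,|\,u)\to\A(\mu[\beta^L]\,|\,u)$.

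A diagonal argument now gives laws $\mu^k=\mu[\beta^k]$, with each $\beta^k$ bounded and continuous on $\Omega$, such that
\[
\|\mu^k-\mu\|_\TV\to0,\qquad\limsup_k\A(\mu^k|u)\le\A(\mu).
\]

\emph{Step 3. Conclusion.} By Proposition \ref{prior}(2), $\int_\tau^TJ_{\mu^k}$ is bounded in $k$. Then \eqref{ustab} gives $\int_\tau^T\|u^{\mu^k}-u\|_\infty^2\to0$. So $\limsup_k\A(\mu^k)\le\A(\mu)$.

The control of $\mu^k$ on $[\tau,T]$ is $\beta_t^k-u^{\mu^k}(t,X_t)$. After we set it to zero on a null set of times, \eqref{ubd} and \eqref{ucut} show that it has the continuity and integrability required of a $\tau$-nice law. Take $\tilde\mu=\mu^k$ for large $k$.\qed

\section{Explicit forms of the rate function}\label{s6}
\subsection{Proof of \eqref{entform}}
The fields $u^{\mu,\ell}$ are $C\|a\|$-fields, uniformly in $\ell$. By Proposition \ref{prior}(2), the functions $J_{W^{\mu,\ell}}$ are of Nash type uniformly in $\ell$. So \eqref{split}, \eqref{hardy} and \eqref{ntype} give the analogue of \eqref{modulus}, and the laws $W^{\mu,\ell}$ are tight. Let $W^\mu$ be a limit along a sequence $\ell\to0$.

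Suppose first that $J_\mu$ is of Nash type. Then $u^\mu$ is regular and continuous in $x$, and \eqref{L1conv} holds. Passing to the limit in the equation for $W^{\mu,\ell}$ gives
\begin{equation}\label{Wdrift}
\A(W^\mu|u^\mu)=0 .
\end{equation}

Assume $H(\mu|W^\mu)<\infty$. Truncate $\log(d\mu/dW^\mu)$ and approximate it by continuous functions. This yields bounded continuous $F_k$ such that the probabilities proportional to $e^{F_k}W^\mu$ converge to $\mu$, and their entropies relative to $W^\mu$ converge to $H(\mu|W^\mu)$. For fixed $k$, the same tilts of $W^{\mu,\ell}$ converge weakly as $\ell\to0$, together with their entropies. We thus find $\ell_k\to0$ and $\mu^k\to\mu$ with $\sup_kH(\mu^k|W^{\mu,\ell_k})<\infty$.

By \eqref{gir} and Proposition \ref{prior}(2), the $J_{\mu^k}$ are of Nash type uniformly in $k$. By \eqref{var} and Fatou's lemma, $J_\mu$ is of Nash type. So \eqref{Wdrift} holds. Applying \eqref{gir} on $[s,T]$ and letting $s\to0$ gives $\A(\mu)\le H(\mu|W^\mu)$.

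Conversely, assume $\A(\mu)<\infty$. Then \eqref{Wdrift} holds by Proposition \ref{prior}(2). By Lemma \ref{mix} and dominated convergence, Lemma \ref{glue} applies with $\mu^0=W^\mu$ and $u^0=u^\mu$. By \eqref{gir}, its laws satisfy $H(\mu^\tau|W^\mu)\le\A(\mu)+o(1)$. Lower semicontinuity of the entropy gives $H(\mu|W^\mu)\le\A(\mu)$. This completes the proof of Theorem \ref{main}.\qed

\subsection{Proof of Theorem \ref{sample}}
The map sending $\mu$ to the path of the laws of $(a,X_t)$ is continuous. By the contraction principle, part (1) follows once we show that $\act(\rho)$ is the infimum of $\A(\mu)$ over the laws with marginals $\rho$.

Let $\mu$ be such a law with $\A(\mu)<\infty$ and drift $u^\mu+v$. Then $\rho\in\mathcal R$ by \eqref{ubd}. By It\^o's formula, \eqref{fp} holds with the field $\E_\mu[v_t\,|\,a,X_t]$. So $\act(\rho)\le\A(\mu)$.

Conversely, let $\act(\rho)<\infty$ and take the minimizing field $v$ in \eqref{fp}. We use the superposition principle \cite[Theorem 2.5]{Tr}. It states that a weakly continuous probability solution of a Fokker--Planck equation on $\R^d$, whose coefficients are integrable against $\rho_t\,dt$, is the path of marginals of a solution of the associated martingale problem. Here $a$ is a coordinate that does not move, and the torus is embedded in $\R^4$.

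By \eqref{classR}, the principle gives for each $s>0$ a process on $[s,T]$ with marginals $\rho_t$ and square integrable drift $u+v$. After a time shift its law is admissible, its velocity is $u$, and its action is at most $\act(\rho)$. Proposition \ref{prior}(2), \eqref{ubd} and \eqref{ntype} give $\int_s^T\|u_t\|_\infty\,dt\le C$, with $C$ independent of $s$. So $u+v$ is integrable against $\rho_t\,dt$ on all of $[0,T]$. We apply the superposition principle on $[0,T]$ and obtain $\mu$ with marginals $\rho$ and $\A(\mu)=\act(\rho)$.

For part (2), note that $\op(\rho_t)=\rho_tu_t$ for a.e.\ $t$ when $\rho\in\mathcal R$. So $\overline\act=\act$ on $\mathcal R$. Outside $\mathcal R$ both are infinite, by Proposition \ref{reg}.\qed

\subsection{Proof of Corollary \ref{lln}}
Here $\I_0$ vanishes at $\gamma$ and is infinite elsewhere. A good rate function attains its infimum on closed sets. So $\I$ has a zero, and it suffices to show that the zero is unique and to identify its vorticity.

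Let $\mu$ be a zero, and put $\omega_t=\E_\mu[a\,\delta_{X_t}]$. On $[s,T]$, the Girsanov density of $\mu$ with respect to the driftless law has bounded conditional moments of all orders given $\F_s$. H\"older's inequality gives
\[
\E_\mu\big[|\phi(X_t)|\,\big|\,\F_s\big]\le C_s(t-s)^{-3/4}\|\phi\|_{4/3}.
\]
Thus $\omega_t$ is bounded in $L^1\cap L^4$, and $u^\mu$ is bounded, locally in $t>0$. Duhamel's formula then shows that $\omega$ is a mild solution of \eqref{ns} in $C((0,T);L^1\cap L^\infty)$. By \cite[Theorem 1.1]{GG}, there is at most one such solution with bounded $L^1$ norm and a given finite measure as weak limit at $t=0$.

So any two zeros $\mu,\mu'$ have the same velocity. By uniqueness in law on $[t,T]$, the total variation distance between their laws of $(z,Y|_{[t,T]})$ is at most $\E\|f_t^z-f_t'^z\|_\TV$. This tends to zero as $t\to0$, by Lemma \ref{mix}. Hence $\mu=\mu'$.\qed

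\appendix
\section{Well-posedness of the particle system}
On the plane, Lemma \ref{wp} is due to Osada \cite{Os1}. We give a proof that covers both domains. We may assume that the initial data are deterministic.

Let $X^\ell$ solve \eqref{sde} with $K^\ell$ in place of $K$. It solves \eqref{sde} until two vortices come within distance $\ell$. These solutions define a unique strong solution $X$ up to the limit $\zeta>0$ of those stopping times. Write $r_{ij}=r(X_i-X_j)$.

Lemma \ref{nash}, the bound \eqref{pair1} and \eqref{ntype}, all applied to $X^\ell$ with zero controls, bound $\E\int_0^Tr(X_i^\ell-X_j^\ell)^{-1}dt$ uniformly in $\ell$. So the drift of $X$ is almost surely integrable on $[0,\zeta\wedge T)$. On $\{\zeta\le T\}$, therefore, $X(t)$ converges as $t\uparrow\zeta$, and $r_{ij}\to0$ for some pair $i\ne j$.

The drift of $X^\ell$ is smooth, bounded and divergence free. By Nash's inequality \cite{Na}, the displacement at time $t$ has a density on $\R^{2n}$ bounded by $C_nt^{-n}$, uniformly in $\ell$. The same bound holds for $X$ on $\{t<\zeta\}$. For distinct $i,j,k$ the function $(r_{ij}r_{ik})^{-1}$ is locally integrable on $\R^{2n}$. The displacement is bounded on $[0,\zeta\wedge T)$, and the vortices are separated near time zero. Hence $\int_0^{\zeta\wedge T}(r_{ij}r_{ik})^{-1}dt<\infty$ almost surely.

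Let $\Gamma$ be smooth on $\D\setminus\{0\}$, equal to $-\log r$ for $r\le\frac14$, and constant for $r\ge\frac13$. Away from the origin, $\Delta\Gamma$ is bounded, and so is $\nabla\Gamma\cdot K$ by \eqref{perp}. By It\^o's formula, $\Gamma(X_i-X_j)$ is on $[0,\zeta\wedge T)$ the sum of a continuous local martingale and a process of almost surely finite total variation. A continuous local martingale cannot tend to $+\infty$. Hence $r_{ij}$ cannot tend to zero, and $\zeta>T$ almost surely. Since $T$ is arbitrary, the lemma follows.\qed

\end{document}
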